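# Exact recursion relations for gravitational lensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roulette amplitudes extend convergence, shear and flexion to every order. Normann and Clarkson found recursion relations between them for a thin lens in a weak field on a flat sky, and asked whether such relations survive without these approximations. We show that they do. In any spacetime, each amplitude is an angular derivative of an amplitude one degree lower, plus explicit terms containing the curvature of the sky and the curvature at the source. The relations include the odd modes and hold on caustics. For sources labelled by flat or spherical coordinates we solve them in closed form. We then derive full-sky Kaiser–Squires inversions for every amplitude, including a nonlinear inversion for lens maps near the identity.

## 1 Introduction

### 1.1 Motivation and scope

The Kaiser–Squires inversion [1] works because convergence and shear are derivatives of one potential. The roulette formalism [2] continues these distortions to amplitudes $\gamma^m_s$ of any degree $m$ and spin $s$. Normann and Clarkson [3] proved that

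$$\gamma^{m+1}_{s+1}\propto\partial_c\gamma^m_s,\qquad \gamma^{m+1}_{s-1}\propto\partial_c^*\gamma^m_s,\qquad \gamma^m_s\propto\Box^{(m+1-s)/2}\partial_c^s\psi , \tag{1}$$

with explicit coefficients. Here $\psi$ is the lensing potential, $\partial_c=\partial_1+i\partial_2$, $\Box=\partial_c\partial_c^*$, and $*$ denotes complex conjugation. They assumed a thin lens, a weak field and a flat sky, and left the general case open.

Equation (1) has since been applied to mass reconstruction beyond flexion [4]. Clarkson [5] has recently derived the propagation of the amplitudes in general spacetimes, building on the exact deviation equations of Vines and Kim [6]. His recurrence is a differential equation *along* one ray, to be integrated at each degree. The relations (1) instead connect amplitudes *across* the sky, without integration. To our knowledge their exact form has not been given.

We remove all three approximations from the recursion relations (Theorem 1). We also extend the closed form in (1) to arbitrarily strong lenses on the curved sky (Theorem 2), and obtain the corresponding inversions (Theorems 3 and 4).

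### 1.2 Mathematical preliminaries

**The source map.** Follow the past-directed null geodesic seen in direction $n\in S^2$ to a source surface, for instance one of fixed affine parameter or redshift. On an open part $U$ of the sky this defines a smooth map $F:U\to N$. We let $N$ be any manifold with a torsion-free connection, which covers three useful choices.

1. $N$ is spacetime. Separations are measured along the short geodesic joining two rays, as in [5].
2. $N$ is a vector space. This applies when the sources lie in a Minkowski region, or when separations are differences of fixed coordinates, such as comoving Cartesian ones.
3. $N$ is a unit sphere labelling the sources, so that $F$ is an exact lens map [7].

We use no field equations. Except in Theorem 4, $dF$ may be singular.

**Sky coordinates.** Choose an oriented orthonormal basis $e_1,e_2$ at $n$, and let $(\rho,\vartheta)$ be geodesic polar coordinates about $n$. We label nearby directions by $\zeta=r(\rho)e^{i\vartheta}$, where $r$ is smooth and odd with $r'(0)=1$. Define

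$$A=\frac{r'+r\cot\rho}{2},\qquad B=\frac{r'-r\cot\rho}{2r^2}, \tag{2}$$

and let $A_j,B_j$ be their Taylor coefficients in powers of $r^2$. Then $A_0=1$.

| projection | $r$ | $A$ | $B$ |
|---|---|---|---|
| stereographic | $2\tan(\rho/2)$ | $1$ | $1/4$ |
| gnomonic | $\tan\rho$ | $1+r^2/2$ | $1/2$ |
| orthographic | $\sin\rho$ | $\sqrt{1-r^2}$ | $0$ |

A flat sky corresponds to $A=1$, $B=0$.

We write $\eth=\nabla_{e_1}+i\nabla_{e_2}$ and $\eth^*=\nabla_{e_1}-i\nabla_{e_2}$. These are evaluated with the sky basis parallel at the point in question, and act on vectors at the source through the connection of $N$. On scalars, $\Delta=\eth^*\eth$ is the Laplacian. Up to a sign they are the usual spin-raising and spin-lowering operators [8].

**Curvature at the source.** For a small tangent vector $\xi$ of $N$, a Jacobi field along $\tau\mapsto\exp(\tau\xi)$ obeys $Y''=-R(Y,\xi)\xi$ in a parallel frame. Write $Y(1)=\mathcal K Y(0)+\mathcal H Y'(0)$ and put

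$$\Theta(\xi)=\mathcal H^{-1}\mathcal K=1-\tfrac13R_2-\tfrac1{12}R_3-\tfrac1{60}R_4-\tfrac1{45}R_2^2+O(\xi^5), \tag{3}$$

where $R_ju=(\nabla_\xi^{j-2}R)(u,\xi)\xi$ is evaluated at the base point. In spacetime, $\Theta$ is the Hessian of Synge's world function. Appendix A gives all its Taylor coefficients. We never assume that a Taylor series converges.

### 1.3 Structure of the paper

Section 2 defines the amplitudes. Section 3 states the recursion relations and their solution, and Section 4 compares them with earlier work. Section 5 treats the inversions, and Section 6 concludes. The proofs are in the appendices.

## 2 Roulette modes in an arbitrary spacetime

Let $n'$ be the direction with coordinate $\zeta$ about $n$. The exact separation of the two sources, and its Taylor coefficients, are

$$\xi(n,\zeta)=\exp_{F(n)}^{-1}F(n'),\qquad X_{p,q}(n)=\partial_\zeta^p\,\partial_{\zeta^*}^q\,\xi\big|_{\zeta=0}. \tag{4}$$

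We call $X_{p,q}$ the *vector amplitude* of degree $m=p+q$. It is a complex vector at $F(n)$, with $X_{q,p}=X_{p,q}^*$ and $X_{0,0}=0$. The degree-one amplitudes are the components of $dF$, and their screen part is the Jacobi map.

### 2.1 Complex notation

Given an orthonormal screen basis $E_1,E_2$ at the source, the *screen amplitudes* are

$$c_{p,q}=g(X_{p,q},E_1+iE_2),\qquad\text{with spin } s=q-p+1 .$$

They are equivalent to the usual roulette amplitudes, as follows. The degree-$m$ pattern has radial and tangential parts given by

$$P_r+iP_t=\sum_{p+q=m}\binom mp c_{p,q}\,e^{-is\vartheta}.$$

The even amplitudes $\gamma=\alpha+i\beta$ and the odd amplitudes $\bar\gamma=\bar\alpha+i\bar\beta$ of [2, 5] are defined by

$$P_r=\sum_{s\ge0}{\rm Re}\,(\gamma^m_se^{-is\vartheta}),\qquad \frac{\partial_\vartheta P_r}{m+1}-P_t=\sum_{s\ge0}{\rm Re}\,(\bar\gamma^m_se^{-is\vartheta}),$$

with real spin-zero amplitudes. Set $\gamma_{-s}=\gamma_s^*$ and $\bar\gamma_{-s}=\bar\gamma_s^*$. Comparing Fourier coefficients gives

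$$G^m_s:=2^{-\delta_{0s}}\binom{m+1}{p}c_{p,q}=\gamma^m_s-i\,\frac{m+1}{m+1+s}\,\bar\gamma^m_s . \tag{5}$$

For $N=S^2$ we use stereographic coordinates on both spheres. In that case $\xi$ denotes the complex coordinate of $F(n')$ about $F(n)$, and $c_{p,q}$ denotes its Taylor coefficients.

## 3 The recursion relations

Write $p^{\underline j}=p(p-1)\cdots(p-j+1)$, and define

$$W_j(p,q)=A_j\,p^{\underline j}q^{\underline j}+B_{j-1}\,p^{\underline{j+1}}q^{\underline{j-1}},\qquad \Theta_{p,q}=\partial_\zeta^p\partial_{\zeta^*}^q\,\Theta(\xi(n,\zeta))\big|_{\zeta=0}.$$

Amplitudes with a negative index are taken to be zero.

**Theorem 1.** *For every smooth source map, and all $p,q\geq0$ with $m=p+q\ge1$,*

$$\begin{aligned}
X_{p,q+1}&=\tfrac12\eth X_{p,q}-\sum_{j\ge1}W_j(p,q)\,X_{p-j,\,q+1-j}+\Theta_{p,q}X_{0,1},\\
X_{p+1,q}&=\tfrac12\eth^*X_{p,q}-\sum_{j\ge1}W_j(q,p)\,X_{p+1-j,\,q-j}+\Theta_{p,q}X_{1,0}.
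\end{aligned} \tag{6}$$

*The sums are finite. The matrix $\Theta_{p,q}$ vanishes for $m=1$. Otherwise it is a polynomial in amplitudes of degree at most $m-1$, and in the curvature and its first $m-2$ derivatives at $F(n)$.*

*For a lens map to the unit sphere, in stereographic coordinates, the screen amplitudes close on themselves:*

$$\begin{aligned}
c_{p,q+1}&=\tfrac12\eth c_{p,q}-\tfrac14p(p-1)\,c_{p-1,q}+\tfrac14c_{1,0}^*\,[\xi^2]_{p,q},\\
c_{p+1,q}&=\tfrac12\eth^*c_{p,q}-\tfrac14q(q-1)\,c_{p,q-1}+\tfrac14c_{0,1}^*\,[\xi^2]_{p,q}.
\end{aligned} \tag{7}$$

*Here $[\xi^2]_{p,q}=\sum_{i,j}\binom pi\binom qj c_{i,j}c_{p-i,q-j}$, and $\eth$ is covariant with respect to both the sky and source bases.*

In stereographic and gnomonic coordinates only $W_1$ is nonzero. It equals $p(p-1)/4$ and $p(m-1)/2$, respectively. For example, in stereographic coordinates,

$$X_{1,1}=\tfrac12\eth X_{1,0}=\tfrac12\eth^*X_{0,1},\qquad X_{2,1}=\tfrac12\eth X_{2,0}-\tfrac12X_{1,0}-\tfrac23R(X_{0,1},X_{1,0})X_{1,0}.$$

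The first identity is the exact counterpart of the differential relation between convergence and shear. Equating the two routes to any $X_{p+1,q+1}$ gives its higher-degree analogue.

In a tetrad $E_a$ along the source surface, $\eth X=(\eth X^a+\omega^a{}_bX^b)E_a$, where $\eth E_b=\omega^a{}_bE_a$. The coefficients $\omega^a{}_b$ mix screen and longitudinal components, which is why (6) is stated for vectors. They are the same at every degree. Once they and $dF$ are known on a patch of sky, all higher amplitudes follow from angular differentiation and the curvature at the source. No further line-of-sight integration is needed, however thick or strong the lens.

Correction terms are unavoidable. Consider linear order, where the screen basis is identified with the sky basis. If we only replaced $\partial_c$ by $\eth$ in (1), the two routes from $(m,s)$ to $(m+2,s)$ would require $0=[\eth^*,\eth]\gamma^m_s=2s\gamma^m_s$. Every amplitude with $s\neq0$ would then vanish.

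### 3.1 Closed form

For the rest of this section, and in Theorem 3, the sky coordinates are stereographic. With $k=\min(p,q)$, define the monic polynomials in $\Delta$

$$\Pi^t_j=\prod_{i=0}^{j-1}\big[\Delta+(t+i)(t+i+1)\big],\qquad
\mathcal P^{t,b}_{p,q}=\sum_{i=0}^{k}(-1)^i(i!)^2\binom pi\binom qi\binom bi\,\Pi^t_{k-i}. \tag{8}$$

Here $\binom bi=b^{\underline i}/i!$ for any integer $b$. For $s=q-p+1$, set

$$Q_{p,q}=\begin{cases}\mathcal P^{s,\,q-1}_{p,q},&s\ge1,\\[2pt] \Delta\,\mathcal P^{-s,\,p-3}_{p,q},&s\le0,\end{cases}
\qquad
\eth^{(s)}=\begin{cases}\eth^s,&s\ge0,\\ (\eth^*)^{-s},&s<0.\end{cases} \tag{9}$$

Suppose that $F:S^2\to S^2$ sends no direction to its antipode. Let the *deflection* $d(n)$ be the stereographic coordinate of $F(n)$ about $n$. Like any smooth spin-one field, it can be written as

$$d=-\eth\Psi,\qquad \Psi=\psi+i\Omega,$$

with real gradient and curl potentials $\psi$ and $\Omega$. We obtain the source basis by parallel transport of the sky basis along the short great-circle arc from $n$ to $F(n)$.

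**Theorem 2.** *(a) If $N$ is a vector space, then for $q\ge p$ and $m\ge1$,*

$$X_{p,q}=2^{-m}\,\eth^{\,q-p}\,\mathcal P^{q-p,\,q-1}_{p,q}\,F. \tag{10}$$

*(b) For a lens map as above, let $V(\zeta)$ be the formal series whose derivatives at $\zeta=0$ are*

$$V_{p,q}=-2^{-m}\,\eth^{(s)}Q_{p,q}\Psi . \tag{11}$$

*The exact amplitudes $c_{p,q}$ are the derivatives at $\zeta=0$ of*

$$\xi=\frac{w-d}{1+d^*w/4},\qquad w=\frac{\zeta+\tilde d}{1-\zeta^*\tilde d/4},\qquad \tilde d=\frac{V}{1+|\zeta|^2/4}. \tag{12}$$

*To first order in $\Psi$, and for $m\geq1$, we have $c_{p,q}=V_{p,q}$ with two exceptions: $c_{1,0}=1+V_{1,0}$ and $c_{2,0}=V_{2,0}-d^*/2$.*

The first few values of $-2^mV_{p,q}$ are:

| | $p=0$ | $p=1$ | $p=2$ | $p=3$ |
|---|---|---|---|---|
| $m=1$ | $\eth^2\Psi$ | $\Delta\Psi$ | | |
| $m=2$ | $\eth^3\Psi$ | $\eth(\Delta+2)\Psi$ | $\eth^*\Delta\Psi$ | |
| $m=3$ | $\eth^4\Psi$ | $\eth^2(\Delta+4)\Psi$ | $\Delta(\Delta+2)\Psi$ | $\eth^{*2}\Delta\Psi$ |

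At degree one, (12) gives the exact expressions

$$c_{1,0}=\frac{1-\frac12\Delta\Psi}{1+\frac14|\eth\Psi|^2},\qquad c_{0,1}=\frac{-\frac12\eth^2\Psi+\frac14(\eth\Psi)^2}{1+\frac14|\eth\Psi|^2}.$$

## 4 Connection to existing literature

The geometric ingredients have precedents. The Jacobi propagators and their expansions are standard [6]. The idea behind Appendix A comes from formal geometry, where Taylor expansions in moving exponential charts are parallel sections of a flat connection [9].

For a scalar function on the sphere, the Taylor coefficients in moving stereographic charts are the Peschl–Minda derivatives. Heins, Moucha, Roth and Sugawa [10] study their recursion identities and the operator algebra they generate. Equation (10) is an explicit formula for these operators, applied here to the source map.

In lensing, the linear spherical inversion of shear is known [11], as is the full-sky treatment of flexion [12]. Jakob [13] inverts the reduced shear nonlinearly in the plane using quasi-conformal maps. Theorems 2 and 3 treat every degree and spin.

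### 4.1 Connection to the flat-sky amplitudes

Take a flat sky and $N=\mathbb C$. All corrections in (6) vanish, and (5) gives

$$G^{m+1}_{s\pm1}=2^{\delta_{0s}-\delta_{0,s\pm1}}\,\frac{m+2}{m+3\pm s}\;\partial_\pm G^m_s,\qquad \partial_+=\partial_c,\quad\partial_-=\partial_c^* .$$

For a thin lens $\bar\gamma=0$, and these are the relations of [3]. Their distance factor is absorbed because our derivatives are angular. For a multi-plane lens the same coefficients apply, provided that even and odd modes are combined as in (5).

Keeping only the highest power of $\Delta$ in (11), with $\Omega=0$ and $s\geq0$, gives the closed form of [3]:

$$G^m_s=-2^{-m-\delta_{0s}}\binom{m+1}{p}\Box^{p}\partial_c^s\psi,\qquad p=\frac{m+1-s}{2}.$$

The curved sky also adds a qualitative effect. For a pure gradient lens map, Theorem 2 gives $c_{1,1}-c_{2,0}^*=d$ at first order. By (5),

$$\bar\gamma^2_1=\tfrac{4i}{3}\,d .$$

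Thus the odd flexion [14], which vanishes for a flat thin lens, is proportional to the deflection itself.

## 5 The lens in terms of roulette modes

We expand a spin-$s$ field in the orthonormal harmonics

$$\sqrt{\frac{(\ell-|s|)!}{(\ell+|s|)!}}\;\eth^{(s)}Y_{\ell\mu},\qquad \ell\ge|s|,$$

and write $H^k$ for the Sobolev spaces of such fields.

**Theorem 3.** *Let the source map be defined on the whole sky, and fix $(p,q)$ with $m\ge1$.*

*(a) If $N$ is a vector space, $X_{p,q}$ determines exactly those multipoles of $F$ with $\ell\ge\max(1,|q-p|)$. This holds for any lens strength.*

*(b) Let $N=S^2$, $s=q-p+1$ and $\ell_0=\max(2,|s|)$. To first order in $\Psi$, and for all $\ell\ge\ell_0$,*

$$\Psi_{\ell\mu}=-2^m\sqrt{\frac{(\ell-|s|)!}{(\ell+|s|)!}}\;\frac{(c_{p,q})_{\ell\mu}}{Q_{p,q}\big(-\ell(\ell+1)\big)} , \tag{13}$$

*and the denominator is never zero. For $(p,q)=(2,0)$, replace (13) by the inversion of*

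$$c_{2,0}=-\tfrac14\eth^*\big[(\Delta-2)\psi+i(\Delta+2)\Omega\big].$$

*(c) For each integer $k\ge2$, the exact nonlinear map*

$$d\longmapsto\big(\text{multipoles }\ell\ge\ell_0\text{ of }c_{p,q},\ \ \text{multipoles }\ell<\ell_0\text{ of }d\big)$$

*is a diffeomorphism from a neighbourhood of $0$ in $H^{k+m}$ onto a neighbourhood of $0$, with the $H^k$ norm on the first component. In particular, let $|s|\ge2$. Then the lens maps near the identity that have a prescribed small amplitude $c_{p,q}$ form a manifold of real dimension exactly $2(s^2-1)$.*

So a single amplitude determines such a lens, and hence all its other amplitudes, up to finitely many numbers. For vanishing shear, the six-dimensional family consists of the Möbius transformations.

There is also an inversion that needs neither a small deflection nor a special source geometry. Let $N$ be spacetime and suppose that $U$ contains no critical points. Put

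$$J_A=dF(e_A),\qquad X_{AB}=\partial_A\partial_B\xi|_0,\qquad h_{AB}=g(J_A,J_B).$$

The vectors $J_A$ are orthogonal to the ray, so $h=\mathcal D^{\mathsf T}\mathcal D$, where $\mathcal D$ is the Jacobi matrix. Thus $h$ encodes the shear and the area distance $D=(\det h)^{1/4}$. Define the *normalised flexion*

$$\mathcal F^C{}_{AB}=h^{CD}g(J_D,X_{AB}).$$

This is the inverse Jacobi map applied to the degree-two screen map, with the screen tangent to the source surface.

**Theorem 4.** *In any spacetime, with $K$ the Gaussian curvature of $h$ and $\nabla$ the connection of the round sky,*

$$\begin{aligned}
2\nabla_A\ln D&=\mathcal F^B{}_{AB},\\
Kh_{AB}&=\delta_{AB}+\nabla_C\mathcal F^C{}_{AB}-\nabla_A\mathcal F^C{}_{CB}+\mathcal F^C{}_{CD}\mathcal F^D{}_{AB}-\mathcal F^C{}_{AD}\mathcal F^D{}_{CB}.
\end{aligned} \tag{14}$$

*If $U$ is connected and $K\not\equiv0$, then $\mathcal F$ determines $h$ up to one constant factor. The condition $K\not\equiv0$ always holds when $U=S^2$.*

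The constant factor plays the role of the mass-sheet degeneracy. The proof shows, using Theorem 1, that $\mathcal F$ is the difference of two Levi-Civita connections. Recovering a metric from its connection is classical [15].

## 6 Conclusion

The recursion relations of Normann and Clarkson have an exact counterpart in every spacetime. Their leading coefficients are unchanged. The additional terms involve only lower-degree amplitudes, the curvature of the sky and the curvature at the source. For flat or spherical source coordinates the relations can be solved in closed form, and each amplitude determines the source map up to finitely many multipoles, in the sense of Theorem 3.

Theorem 3(c) is local in the strength of the lens, and we do not know whether a global version holds for every amplitude. Our inversions also assume exact data. Their behaviour with noise, and the extraction of the amplitudes from images, are separate problems.

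## Appendix A: Proof of Theorem 1

**Moving the base point.** Fix $z_1\in N$. Let a nearby point $z(t)$ move with velocity $u$ at $t=0$, and put $\xi(t)=\exp_{z(t)}^{-1}z_1$.

The geodesics $\tau\mapsto\exp_{z(t)}(\tau\xi(t))$ all end at $z_1$. Their variation is therefore a Jacobi field with $Y(0)=u$ and $Y(1)=0$. Since there is no torsion, $Y'(0)=\nabla_t\xi$. Hence $\mathcal Ku+\mathcal H\nabla_t\xi=0$, that is,

$$\nabla_t\xi=-\Theta(\xi)u. \tag{A1}$$

In a parallel frame, the curvature operator in the Jacobi equation has Taylor series $\sum_{i\ge2}\tau^{i-2}R_i/(i-2)!$. Let a subscript $j$ denote the part of degree $j$ in $\xi$. The propagators at parameter $\tau$ are $\sum\tau^j\mathcal K_j$ and $\sum\tau^{j+1}\mathcal H_j$. Substitution gives $\mathcal K_0=\mathcal H_0=1$, $\mathcal K_1=\mathcal H_1=0$ and

$$j(j-1)\mathcal K_j=-\sum_{i=2}^j\frac{R_i\mathcal K_{j-i}}{(i-2)!},\qquad j(j+1)\mathcal H_j=-\sum_{i=2}^j\frac{R_i\mathcal H_{j-i}}{(i-2)!},\qquad \Theta_j=\mathcal K_j-\sum_{i=2}^j\mathcal H_i\Theta_{j-i}.$$

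This yields (3) and all higher terms. Since $\Theta_1=0$ and $\xi(n,0)=0$, it also proves the stated properties of $\Theta_{p,q}$.

**Moving the centre of the sky chart.** Let $n(t)$ have complex velocity $v=e^{i\vartheta}(v_\parallel+iv_\perp)$, and transport the sky basis parallel to itself. Keep a nearby direction $n'$ fixed.

On the unit sphere, $\Theta$ has radial eigenvalue $1$ and transverse eigenvalue $\rho\cot\rho$. By (A1), the polar coordinates of $n'$ obey $\dot\rho=-v_\parallel$ and $\dot\vartheta=-v_\perp\cot\rho$. Therefore

$$\dot\zeta=-e^{i\vartheta}\big(r'v_\parallel+i\,r\cot\rho\;v_\perp\big)=-(Av+B\zeta^2v^*). \tag{A2}$$

**Combining the two.** Differentiate the identity $\xi(n(t),\zeta(t))=\exp^{-1}_{F(n(t))}F(n')$. Using (A2) on the left and (A1) on the right gives

$$\nabla_v\xi-(Av+B\zeta^2v^*)\,\partial_\zeta\xi-(Av^*+B\zeta^{*2}v)\,\partial_{\zeta^*}\xi=-\Theta(\xi)\,dF(v).$$

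Now $\nabla_v=\frac12(v^*\eth+v\eth^*)$ and $dF(v)=vX_{1,0}+v^*X_{0,1}$. The identity holds for every complex $v$, so the coefficients of $v$ and $v^*$ agree separately. That of $v^*$ gives

$$\big(A\,\partial_{\zeta^*}+B\zeta^2\partial_\zeta\big)\xi=\tfrac12\eth\xi+\Theta(\xi)X_{0,1}. \tag{A3}$$

Apply $\partial_\zeta^p\partial_{\zeta^*}^q$ at $\zeta=0$, using

$$[\zeta^i\zeta^{*j}f]_{p,q}=p^{\underline i}q^{\underline j}f_{p-i,q-j}.$$

The left side becomes $X_{p,q+1}+\sum_{j\ge1}W_j(p,q)X_{p-j,q+1-j}$. This proves the first relation in (6). The second follows by complex conjugation and interchange of $p$ and $q$.

For (7), apply (A2) to the source sphere as well, with $A=1$ and $B=1/4$. This replaces $\Theta(\xi)u$ by $u+\xi^2u^*/4$, where $u=c_{1,0}v+c_{0,1}v^*$. The coefficients of $v^*$ and $v$ now give

$$\begin{aligned}
(\partial_{\zeta^*}+\tfrac14\zeta^2\partial_\zeta)\xi&=\tfrac12\eth\xi+c_{0,1}+\tfrac14c_{1,0}^*\xi^2,\\
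(\partial_\zeta+\tfrac14\zeta^{*2}\partial_{\zeta^*})\xi&=\tfrac12\eth^*\xi+c_{1,0}+\tfrac14c_{0,1}^*\xi^2 .
\end{aligned}$$

Their Taylor coefficients are (7). ∎

## Appendix B: Derivation of the closed forms

Put $x=|\zeta|^2/4$ and $y=x/(1+x)=\sin^2(\rho/2)$. The sky metric is $|d\zeta|^2/(1+x)^2$.

We will identify Taylor coefficients with the right sides of (10) and (11). Both are differential operators, so it suffices to test them on eigenfunctions $f$ with $\Delta f=-\ell(\ell+1)f$.

For $t\ge0$, the $e^{-it\vartheta}$ component of $f$ about $n$ is a regular solution of the associated Legendre equation. It therefore equals

$$\frac{\eth^tf(n)}{2^t\,t!}\;\zeta^{*t}(1-y)^t\,\Phi_{t+1}(y), \tag{B1}$$

where

$$\Phi_c(y)={}_2F_1(t-\ell,\,t+\ell+1;\,c;\,y)=\sum_{j\ge0}\frac{\Pi^t_j}{(c)_j\,j!}\,y^j .$$

Here $(c)_j$ is the rising factorial and $\Pi^t_j$ is evaluated at $\Delta=-\ell(\ell+1)$. The prefactor follows from (6) with $p=0$ and flat $N$, which gives $f_{0,t}=2^{-t}\eth^tf$. If $\ell<t$, both the component and (B1) vanish. The $e^{it\vartheta}$ component is obtained by replacing $\zeta^*$ with $\zeta$ and $\eth$ with $\eth^*$.

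We shall use the binomial expansion

$$y^j(1-y)^e=x^j(1+x)^{-e-j}=\sum_{i\ge0}(-1)^i\binom{e+j+i-1}{i}x^{j+i}. \tag{B2}$$

**Part (a).** Take $t=q-p$. The coefficient of $\zeta^p\zeta^{*q}$ comes from $x^p$ in (B1). Use (B2) with $e=t$ and $j=p-i$, and multiply by $p!\,q!\,4^{-p}$. The binomial coefficient in (B2) becomes $\binom{q-1}{i}$, and

$$\frac{p!\,q!}{j!\,t!\,(t+1)_j}=\frac{p!\,q!}{(p-i)!\,(q-i)!}=(i!)^2\binom pi\binom qi .$$

The powers of two combine to $2^{-t-2p}=2^{-m}$. This proves (10).

**Part (b).** The map

$$T_z(w)=\frac{w+z}{1-z^*w/4}$$

is the rotation of the sphere that carries $0$ to $z$ along their great circle. It parallel transports the basis along that circle.

Let $\tilde d(\zeta)$ be the deflection at $n'$, expressed in the basis transported from $n$. Then $F(n')$ has coordinate $w=T_\zeta(\tilde d)$ about $n$, and coordinate $\xi=T_{-d}(w)$ about $F(n)$. This is (12).

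The transported basis is the normalised coordinate basis, so $\tilde d=-2(1+x)\partial_{\zeta^*}\Psi$. It remains to show that

$$V=-2(1+x)^2\partial_{\zeta^*}\Psi$$

has the derivatives (11).

*Case $s\ge1$.* Take $t=s$ in (B1). Since $x\,d/dx=y(1-y)\,d/dy$,

$$\begin{aligned}
(1+x)^2\partial_{\zeta^*}\big[\zeta^{*s}(1-y)^s\Phi_{s+1}\big]&=\zeta^{*(s-1)}(1-y)^{s-1}\big(s\Phi_{s+1}+y\Phi_{s+1}'\big)\\
&=s\,\zeta^{*(s-1)}(1-y)^{s-1}\Phi_s .
\end{aligned}$$

The last step follows term by term. Extract $x^p$ using (B2) with $e=s-1$ and $j=p-i$. As $q=p+s-1$, the binomial coefficient is $\binom{q-1}{i}$, and $(s-1)!\,(s)_j=(q-i)!$. The numerical prefactor is $-2\cdot2^{-s}4^{-p}=-2^{-m}$. This gives (11).

*Case $s=-t\le0$.* We use the identity [16]

$$\frac{d}{dy}\big[(1-y)^{a+b-c}\,{}_2F_1(a,b;c;y)\big]=\frac{(c-a)(c-b)}{c}\,(1-y)^{a+b-c-1}\,{}_2F_1(a,b;c+1;y).$$

Since $(1+x)^2\,d/dx=d/dy$, it gives

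$$(1+x)^2\partial_{\zeta^*}\big[\zeta^t(1-y)^t\Phi_{t+1}\big]=-\frac{\ell(\ell+1)}{4(t+1)}\,\zeta^{t+1}(1-y)^{t-1}\Phi_{t+2}.$$

Extract $x^q$ using (B2) with $e=t-1$ and $j=q-i$. As $p=q+t+1$, the binomial coefficient is $\binom{p-3}{i}$, and $(t+1)!\,(t+2)_j=(p-i)!$. The prefactor is $-2\cdot2^{-t}4^{-q-1}\Delta=-2^{-m}\Delta$. This again gives (11).

Finally, linearising (12) yields

$$\xi=\zeta+V-d-\tfrac14d^*\zeta^2,$$

which proves the first-order statement. ∎

## Appendix C: Proof of the inversions

**Lemma.** *Let $b\ge0$ and $\ell\ge t\geq0$ be integers, and let $k=\min(p,q)$. Then $\mathcal P^{t,b}_{p,q}$ is nonzero at $\Delta=-\ell(\ell+1)$ if and only if $\ell\ge t+\max(0,k-b)$.*

*Proof.* The value of $\Pi^t_j$ has sign $(-1)^j$ if $j\le\ell-t$, and is zero otherwise. Every nonzero term of $\mathcal P^{t,b}_{p,q}$ in (8) thus has sign $(-1)^k$, so no cancellation is possible. The term with index $i$ is nonzero exactly when $i\le b$ and $k-i\le\ell-t$. Such an $i\in\{0,\dots,k\}$ exists exactly under the stated condition. ∎

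**Theorem 3(a).** By conjugation we may assume $q\ge p$. In (10) we have $t=q-p$, $b=q-1\geq0$ and $k-b=1-t$. The lemma gives a nonzero multiplier precisely for $\ell\ge\max(1,t)$ among $\ell\geq t$. The operator $\eth^t$ annihilates the multipoles with $\ell<t$.

**Theorem 3(b).** If $s\ge1$, then $b=q-1\ge0$ and $k-b=2-s$. If $s\le0$ and $p\ge3$, then $b=p-3\geq0$ and $k-b=2-|s|$. In both cases the lemma gives the threshold $\ell_0=\max(2,|s|)$.

The remaining cases are

$$Q_{1,0}=Q_{2,0}=\Delta,\qquad Q_{2,1}=\Delta(\Delta+2),$$

which are nonzero for $\ell\ge2$. Equation (13) now follows from (11). The formula for $c_{2,0}$ follows from $d^*=-\eth^*\Psi^*$, and both of its multipliers are nonzero for $\ell\ge2$.

**Theorem 3(c).** In this paragraph and the next two, $k$ is the Sobolev index. By (12), $c_{p,q}$ is a polynomial in $d$, $d^*$, their covariant derivatives of order at most $m$, and $(1+|d|^2/4)^{-1}$. For $k\ge2$, multiplication is continuous on $H^k(S^2)$, and the inverse factor is a convergent geometric series for small $d$. Hence $d\mapsto c_{p,q}$ is smooth from a neighbourhood of zero in $H^{k+m}$ to $H^k$.

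Its derivative at zero preserves $\ell$. For $\ell\ge\ell_0$, the multiplier from $d$ to $c_{p,q}$ has modulus

$$2^{-m}\sqrt{\frac{(\ell+|s|)!}{(\ell-|s|)!}}\;\frac{\big|Q_{p,q}(-\ell(\ell+1))\big|}{\sqrt{\ell(\ell+1)}} .$$

This never vanishes, by part (b). It is asymptotic to $2^{-m}\ell^m$, because $Q_{p,q}$ is monic and $|s|+2\deg Q_{p,q}-1=m$. For $(2,0)$ the same two facts hold separately for $\psi$ and $\Omega$.

By Parseval's identity, the derivative is an isomorphism $H^{k+m}\to H^k$ on the multipoles $\ell\ge\ell_0$. The second component of the map is the identity on the remaining multipoles. The inverse function theorem now applies.

If $|s|\ge2$, a spin-$s$ field has no multipoles below $\ell_0=|s|$, so the first component is all of $c_{p,q}$. The second component consists of $\sum_{\ell=1}^{|s|-1}(2\ell+1)=s^2-1$ complex numbers. This gives the stated dimension. ∎

**Theorem 4.** At $m=1$, Theorem 1 says that $X_{AB}=\nabla_AJ_B$. Hence

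$$\nabla_Ah_{BC}=g(X_{AB},J_C)+g(J_B,X_{AC})=\mathcal F^D{}_{AB}h_{DC}+\mathcal F^D{}_{AC}h_{BD}.$$

Since $\mathcal F$ is symmetric in its lower indices, $\nabla+\mathcal F$ is the Levi-Civita connection of $h$. Contracting with $h^{BC}$ gives the first equation in (14). The Ricci tensor of $\nabla+\mathcal F$ is the right side of the second equation, and in two dimensions it equals $Kh$.

Suppose that $h'$ has the same normalised flexion. Then $h$ and $h'$ are parallel for the same connection, and $Kh=K'h'$. At a point where $K\ne0$, this gives $h'=Ch$ for some $C>0$. The parallel tensor $h'-Ch$ vanishes at that point, and hence throughout the connected set $U$.

If $U=S^2$, the Gauss–Bonnet theorem gives $\int K\,dA_h=4\pi$, so $K\not\equiv0$. ∎
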